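# The localization length of the fully frustrated Heisenberg spin-1/2 ladder diverges at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization has suggested that the fully frustrated Heisenberg ladder becomes many-body localized above a disorder strength $W\approx10.5$. In this model the two spins of a rung feel the same random field. We study it rigorously, in the thermodynamic limit. For every $\epsilon>0$ and every sufficiently large fixed $W$, the disorder-averaged out-of-time-ordered correlator at distance $r$, maximized over times of order $r$, lies between $2^{-r}e^{-\epsilon r}$ and $2^{-r}e^{\epsilon r}$ for all large $r$. The averaged operator norm of the commutator reaches at least $e^{-\epsilon r}$. The localization length of any averaged logarithmic light cone therefore tends to infinity with $W$, and the averaged decay is slower than avalanche stability requires. For the single chain, the corresponding decay length tends to zero. The proof uses a spatial transfer operator and makes no assumption about level statistics.

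## I. INTRODUCTION

An isolated interacting system is normally expected to act as its own bath. Many-body localization (MBL) is the proposed exception, in which strong disorder produces quasi-local integrals of motion [1]. If these have exponential tails on average, the averaged commutator of two spins a distance $r$ apart is bounded by a power of time multiplied by $e^{-r/\xi}$ [2]. This is the logarithmic light cone. In the usual picture $\xi$ shrinks as the disorder grows, and the avalanche argument [3,4] allows a stable localized phase only when this decay is fast enough.

The main rigorous results concern chains in which every spin has its own random field. Normal heat conduction has been excluded at strong disorder [5]. MBL has been derived from an assumption of limited level attraction [6–8], and without that assumption for singular bond distributions [8].

Hong and Hu [9] studied a fully frustrated ladder with next-nearest-neighbor hopping and one random field per rung. From systems of up to 18 spins they inferred a transition at $w_2\approx10.5$, compared with $w_1\approx7.5$ for a single chain.

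Ladders with identical disorder on both legs had been considered earlier [10–13]. The key observation, which we take from Refs. [12,13], is that rungs of zero magnetization do not feel the field and form an effective transverse-field Ising chain. Numerical and heuristic arguments indicate that long strings of such rungs thermalize, while dilute ones stay localized. Special ladders even have exact ballistic subspaces [14].

For the model of Ref. [9], however, the Ising description is only approximate. At fixed $W$ its error grows with time, so it does not determine a decay length, which is defined by $r\to\infty$. The lower bounds on operator growth that we know of concern short times [15] or nested commutators [16].

Here we take $r\to\infty$ at fixed $W$ and obtain matching upper and lower bounds. Section II defines the models and Sec. III states the result. Section IV treats the dynamics at strong disorder and proves the upper bound. Section V proves the lower bound, and Sec. VI concludes.

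## II. MODEL

*a. The single-chain model.* Write $\mathbf S\circ\mathbf S'=S^xS'^x+S^yS'^y$. The chain is

$$H_{\rm ch}=\sum_{j\ge1}\big(J_1\,\mathbf S_j\cdot\mathbf S_{j+1}+J_2\,\mathbf S_j\circ\mathbf S_{j+2}+Wh_jS_j^z\big),$$

with $h_j$ independent and uniform on $[-1,1]$. The disorder average is denoted by $\mathbb E$.

*b. The frustrated ladder model.* With legs $a=1,2$ and rungs $j\ge1$,

$$\begin{aligned}H=\sum_{j\ge1}\Big[&\sum_a\big(J_1\,\mathbf S_{a,j}\cdot\mathbf S_{a,j+1}+J_2\,\mathbf S_{a,j}\circ\mathbf S_{a,j+2}\big)+J_3\,\mathbf S_{1,j}\cdot\mathbf S_{2,j}\\&+J_4\big(\mathbf S_{1,j}\circ\mathbf S_{2,j+1}+\mathbf S_{2,j}\circ\mathbf S_{1,j+1}\big)+Wh_j\big(S^z_{1,j}+S^z_{2,j}\big)\Big].\end{aligned}\tag{1}$$

Reference [9] sets all four couplings to 1. We allow any $J_1,J_3>0$ and any real $J_2,J_4$, in units with $\min(J_1,J_3)=1$.

*c. Rung variables.* Define

$$m_j=S^z_{1,j}+S^z_{2,j},\qquad Z_j=S^z_{1,j}-S^z_{2,j},\qquad X_j=S^+_{1,j}S^-_{2,j}+{\rm h.c.},$$

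and put $Y_j=iX_jZ_j$ and $P_j=1-m_j^2$. A rung is *neutral* if $m_j=0$ and *charged* otherwise. The operators $X_j,Y_j,Z_j$ are Pauli matrices on the two neutral states and vanish on the two charged states.

Up to a constant, $H=H_0+F+H_{\rm hop}$, where

$$H_0=\tfrac12\sum_j\big[J_1(Z_jZ_{j+1}+m_jm_{j+1})+J_3(X_j+m_j^2)\big],\qquad F=W\sum_jh_jm_j .$$

Each term of $H_{\rm hop}$ moves one unit of magnetization between two rungs at distance 1 or 2. The operator $H_0$ commutes with every $m_j$.

*d. Conventions.* The normalized trace is ${\rm tr}$, so ${\rm tr}\,P_j=1/2$. The operator norm is $\|\cdot\|$. The Heisenberg evolutions under $H$, $\bar H=H_0+F$ and $H_0$ are $\tau_t$, $\bar\tau_t$ and $\tau^0_t$, and $A(t)=\tau_t(A)$. A superscript $I$ means that only terms inside the interval $I$ are kept.

Let $V_y$ be the sum of the terms of $H$ that join $[1,y]$ to its complement. It acts on the rungs $y-1,\dots,y+2$. Both $V_y$ and every truncation of $H$ are invariant under exchange of the legs.

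We use the Lieb–Robinson bound in the following form [17]. For each $\alpha>0$ there are $C$ and $v$ such that

$$\|\tau^I_t(A)-\tau_t^{I'}(A)\|\le C\|A\|\,e^{v|t|-\alpha d}.\tag{2}$$

Here $A$ is supported on a subinterval of $I$, and $I'$ consists of the rungs of $I$ within distance $d$ of that subinterval. The constants are independent of the on-site fields and of the length of the support. The same bound holds for $\bar\tau$.

*e. Resonances.* Fix an integer $g\ge3$. Rung $j$ is *resonant* if $W|\sum_iq_ih_i|<g$ for some integers $|q_i|\le2$ with $q_j\ne0$ and $q_i=0$ outside $j-g<i\le j$. Given $h_1,\dots,h_{j-1}$, this has probability at most

$$p=5^gg/W.\tag{3}$$

We always assume $p<1$. Any finite sequence of fields without resonant rungs can then be continued to an infinite one, which we call *nonresonant*.

The symbol $o(1)$ denotes a quantity that vanishes as $g\to\infty$ with the other parameters fixed. It does so uniformly in $W$, in position, and in the fields, provided the region concerned has no resonant rung. Constants $c,C$ never depend on $W$, $g$ or the fields. At the end we choose $g$ large and then $W$ large.

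## III. INFORMATION SPREADING AND LOCALIZATION LENGTH

*a. Commutators.* We follow the boundary operator $Z_1$. The infinite-temperature out-of-time-ordered correlator and its operator-norm counterpart are

$$\mathcal C_r(t)=\sup_B\,\mathbb E\,{\rm tr}\,\big|[Z_1(t),B]\big|^2,\qquad \mathcal D_r(t)=\sup_B\,\mathbb E\,\big\|[Z_1(t),B]\big\|,$$

where $B$ runs over single spin components on rungs $j>r$.

**Theorem.** *For every $\epsilon>0$ there are $W_0$ and $r_0$ such that, for all $W\ge W_0$ and all $r\ge r_0$,*

$$2^{-r}e^{-\epsilon r}\le\sup_{0\le t\le2r}\mathcal C_r(t)\le2^{-r}e^{\epsilon r},\qquad\sup_{0\le t\le2r}\mathcal D_r(t)\ge e^{-\epsilon r}.\tag{4}$$

There is no upper limit on $r$. By Eq. (2), the theorem also holds for finite ladders longer than a fixed multiple of $r$.

*b. Logarithmic light cone.* Letting $r\to\infty$ in Eq. (4) gives the following consequence.

**Corollary.** *Let $W\ge W_0$. Suppose that for some $C$ and $s$, which may depend on $W$,*

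$$\mathbb E\|[A(t),B]\|\le C(1+|t|)^se^{-r/\xi}$$

*for all spin components $A,B$ at distance $r$. Then $\xi\ge1/\epsilon$. If the same bound holds for $\mathbb E\,{\rm tr}|[A(t),B]|^2$ with decay length $\zeta$, then $1/\zeta\le\ln2+\epsilon$.*

Thus, at large $W$, either the ladder has no averaged logarithmic light cone or its localization length diverges as $W\to\infty$.

*c. Avalanche criterion.* A thermal inclusion that has absorbed $r$ rungs on one side has a level spacing of order $4^{-r}$. The heuristic stability condition [3,4] is that squared couplings decay faster than this, or faster than $16^{-r}$ if the inclusion grows on both sides. The averaged decay $2^{-r}$ in Eq. (4) violates both versions at every sufficiently large $W$.

## IV. DYNAMICS

*a. Averaging out the hopping.*

**Lemma 1.** *If $I$ has $n$ rungs, then*

$$\|\tau^I_t(A)-\bar\tau^I_t(A)\|\le C\|A\|(1+n|t|)\sum_{\substack{i,j\in I\\1\le j-i\le2}}\min\Big\{1,\frac1{W|h_i-h_j|}\Big\}.$$

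*Proof.* Restrict all operators to $I$ and put $U(t)=e^{iFt}e^{-iHt}$. The difference $e^{iH_0t}U(t)-1$ is a sum, over hopping terms $T$, of integrals

$$-i\int_0^te^{\pm iW(h_i-h_j)s}\,e^{iH_0s}\,T\,U(s)\,ds .$$

Each integral is bounded by $C|t|$. The derivative of $e^{iH_0s}TU(s)$ has norm at most $Cn$, so integration by parts also bounds it by $C(1+n|t|)/(W|h_i-h_j|)$. Finally, $e^{iH_0t}U(t)=e^{i\bar Ht}e^{-iHt}$. ∎

Combining this with Eq. (2) gives

$$\|\tau^I_t(A)-\bar\tau^I_t(A)\|=o(1)\|A\|\tag{5}$$

for bounded $t$, for $A$ supported on an interval of bounded length, and for any interval $I$ without resonant rungs.

*b. Propagation through neutral rungs.* Under $\bar H$ the $m_j$ are conserved, and a charged rung cuts the ladder. On a maximal run of neutral rungs, numbered from 1, introduce the Majorana operators

$$\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j,\qquad\gamma_{2j}=X_1\cdots X_{j-1}Y_j .$$

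They obey $i[H_0,\gamma_k]=b_k\gamma_{k+1}-b_{k-1}\gamma_{k-1}$, where $b_k=J_3$ for odd $k$ and $b_k=J_1$ for even $k$. Terms outside the run are omitted. Hence $\bar\tau_t(\gamma_1)=\sum_kw_k(t)\gamma_k$, with

$$\dot w_k=b_{k-1}w_{k-1}-b_kw_{k+1},\qquad w_k(0)=\delta_{k1}.\tag{6}$$

For $\mu>0$ define

$$\lambda(\mu)=\begin{cases}2\sinh(\mu/2),&J_1=J_3,\\ \sinh\mu,&J_1\ne J_3.\end{cases}$$

This function is strictly convex, vanishes at zero, and satisfies $\lambda(\mu)\ge\mu$.

Put $f_k=e^{\mu_1+\dots+\mu_{k-1}}w_k$. Then $\frac12\frac d{dt}\sum f_k^2=2\sum b_k\sinh(\mu_k)f_kf_{k+1}$. If $J_1=J_3$, take all $\mu_k=\mu/2$. Otherwise take $\mu_k=\mu$ on the weaker bonds and $\mu_k=0$ on the others. In both cases the right side is at most $\lambda(\mu)\sum f_k^2$ in modulus, so

$$|w_{2n}(t)|\le e^{\mu}\,e^{\lambda(\mu)|t|-\mu n}.\tag{7}$$

**Lemma 2.** *Let $A$ be supported on the rungs $\le x$ of an interval $I$. Put $I'=I\cap[1,x+n]$ and $P=P_{x+1}\cdots P_{x+n}$. For $t\ge0$, the difference $D=\bar\tau^I_t(A)-\bar\tau^{I'}_t(A)$ satisfies*

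$$D=PDP,\qquad\|D\|\le C(1+t)^2e^{\lambda(\mu)t-\mu n}\|A\|.$$

*Proof.* The case $n=0$ is trivial. Both evolved operators commute with $m_{x+1},\dots,m_{x+n}$. They coincide when one of these rungs is charged, which gives $D=PDP$.

Duhamel's formula at the cut after $x+n$ bounds $\|D\|$ by $C\int_0^t\|[\bar\tau^{I'}_{-s}(Z_{x+n}),A]\|ds$. Apply it again at the cut after $x$. The terms $m_jm_{j+1}$ commute with the evolved operator at both cuts, so

$$\|D\|\le Ct^2\|A\|\max_{|s|\le t}\big\|[\bar\tau_s^{(x,x+n]}(Z_{x+1}),Z_{x+n}]\big\|.$$

The last commutator vanishes unless all $n$ rungs are neutral. In that sector its norm is $2|w_{2n}(s)|$, and Eq. (7) applies. ∎

*c. Magnetization.* These formulas also determine the Néel quench. Take $J_1=J_3=1$ and start from $m_j=0$, $Z_j=(-1)^{j-1}$. On the half-line, Eq. (6) is solved by $w_k=k\,\mathcal J_k(2t)/t$, where $\mathcal J_k$ is the Bessel function. The initial expectation of $\gamma_k$ is $\delta_{k1}$.

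Truncate to $n=\lceil vt+\ln W\rceil+1$ rungs using Eq. (2), and apply Lemma 1. Each term of its sum has mean at most $C\ln W/W$. For $W\ge3$ this gives

$$\mathbb E\Big|\langle S^z_{1,1}(t)\rangle-\frac{\mathcal J_1(2t)}{2t}\Big|\le C(1+t)(t+\ln W)^2\,\frac{\ln W}W .$$

At strong disorder this magnetization therefore decays on a time of order one. A value pinned at $1/2$, as reported in Ref. [9], is not the large-$W$ behavior of Eq. (1) when the spins on every rung start antiparallel.

*d. One time step.* Besides the operator norm we use $\nu(A)={\rm tr}|A|^{1/2}$. It is subadditive by Rotfel'd's inequality [18], and $\nu(LAR)\le(\|L\|\|R\|)^{1/2}\nu(A)$. If a projector $P$ and $A$ act on different rungs, then $\nu(PA)={\rm tr}(P)\,\nu(A)$.

**Lemma 3.** *Let $A$ be supported on $[1,x]$ with $x\ge2$, and let $t\ge0$. Then $A(t)=\sum_{d\ge2}A_d$, with $A_d$ supported on $[1,x+d]$, and the following bounds hold.*

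*(i) For any fields, with $\varrho=\min\{1,e^{vt-\alpha d}\}$,*

$$\|A_d\|\le C\varrho\|A\|,\qquad\nu(A_d)\le C\varrho^{1/2}\nu(A).$$

*(ii) If $(x,x+d]$ has no resonant rung,*

$$\|A_d\|\le\big[C(1+t)^3e^{\lambda(\mu)t-\mu d}+o(1)\big]\|A\|,\qquad\nu(A_d)\le\big[C2^{-d}+o(1)\big]\nu(A).$$

*The constants $C$ do not depend on $x$, $d$ or $t$.*

*Proof.* Write $V_x=\sum_iL_iR_i$, with self-adjoint $L_i$ on the rungs $x-1,x$ and self-adjoint $R_i$ on $x+1,x+2$. Define unitaries by

$$\dot u_d=iu_d\sum_i\tau_t^{[1,x]}(L_i)\,\tau_t^{(x,x+d]}(R_i),\qquad u_d(0)=1 .$$

With $A'=\tau_t^{[1,x]}(A)$ we have $\tau_t^{[1,x+d]}(A)=u_dA'u_d^*$. Set $A_2=u_2A'u_2^*$ and

$$A_{d+1}=(u_{d+1}-u_d)A'u_{d+1}^*+u_dA'(u_{d+1}-u_d)^* .$$

The difference of two such unitaries is bounded by the time integral of the difference of their generators. Thus Eq. (2) gives (i), after increasing $v$.

Define $\bar u_d$ in the same way, with $\bar\tau$ in place of $\tau$ on $(x,x+d]$ only. By Eq. (5), $\|u_d-\bar u_d\|=o(1)$.

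Let $P=P_{x+3}\cdots P_{x+d}$. The generators of $\bar u_d$ and $\bar u_{d+1}$ commute with $P$, and by Lemma 2 they agree on its kernel. Hence $G=\bar u_{d+1}-\bar u_d$ satisfies

$$G=PGP,\qquad\|G\|\le\min\{2,\,C(1+t)^3e^{\lambda(\mu)t-\mu d}\}.$$

Since $\nu(PA')=2^{2-d}\nu(A)$, this proves (ii). ∎

*e. Upper bound.* Let $N(x)$ be the number of resonant rungs in $[1,x]$.

**Proposition 1.** *For $0<\delta<1/4$ there are $C$ and $K$ such that, for large $g$, any fields, any $t\ge0$, and any $B$ on the rungs $>r$ with $\|B\|\le1$,*

$$\nu([Z_1(t),B])\le Ce^{\delta t}\sum_{x>r}2^{-x}e^{\delta x}K^{N(x)}.\tag{8}$$

*Proof.* Put $\omega(x)=2^xe^{-\delta x}K^{-N(x)}$. We claim that for any $t_0$ one can choose $K$ so that, for $t\le t_0$ and large $g$,

$$\sum_d\omega(x+d)\,\nu(A_d)\le C_\delta\,\omega(x)\,\nu(A),$$

with $C_\delta$ independent of $t_0$. Divide by $\omega(x)\nu(A)$ and split the sum into three parts.

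- By Lemma 3(i) with $\alpha=2$, the terms with $d>d_1$ sum to at most 1 if $d_1=d_1(t_0)$ is large.
- Take $K=2^{d_1}$. The terms with $d\le d_1$ and a resonant rung in $(x,x+d]$ sum to at most $C\sum_{d\le d_1}2^d/K\le2C$.
- By Lemma 3(ii), the remaining terms sum to at most $C\sum_de^{-\delta d}+o(1)$.

This proves the claim. Choose $t_0$ with $C_\delta\le e^{\delta t_0}$ and iterate over steps of length at most $t_0$. We obtain $Z_1(t)=\sum_xA^{(x)}$, with $A^{(x)}$ supported on $[1,x]$ and $\sum_x\omega(x)\nu(A^{(x)})\le Ce^{\delta t}$. Only the terms with $x>r$ contribute to the commutator. ∎

By Eq. (3) and successive conditioning, $\mathbb E K^{N(x)}\le(1+Kp)^x\le e^{\delta x}$ for large $W$. Also ${\rm tr}|O|^2\le2^{3/2}\nu(O)$ whenever $\|O\|\le2$. Hence $\mathcal C_r(t)\le C2^{-r}e^{\delta t+2\delta r}$. Taking $\delta<\epsilon/5$ proves the upper bound in Eq. (4).

*f. Comparison with the single chain.* For $H_{\rm ch}$, removing the hopping leaves a diagonal Hamiltonian, so $\bar u_{d+1}=\bar u_d$ for $d\ge3$. Repeat the last proof in operator norm, with $\omega(x)=e^{2x/\xi}K^{-N(x)}$ and $\alpha>2/\xi$. For any prescribed $\xi,\delta>0$ and large $W$, it gives

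$$\mathbb E\|[S^z_1(t),B]\|\le Ce^{\delta t-r/\xi}.$$

On times $t\le2r$, the decay length thus tends to zero for the chain and to infinity for the ladder.

## V. LARGE-DISTANCE SCALING ANALYSIS

A lower bound must exclude cancellations over arbitrarily many time steps. We do this with a transfer operator acting on quasi-local observables, in the spirit of Araki [19], and a stability argument of Keller–Liverani type [20]. The trace is twisted by the leg exchange. A symmetry was used in a related way in Ref. [21]. Until paragraph *f*, the fields are nonresonant.

*a. Parameters.* Fix $0<\kappa\le1$ and put $\eta=\lambda(\kappa)$. If $J_1=J_3$, let $z=\eta$. Otherwise put $J=\max(J_1,J_3)$, assume $\cosh\kappa\le J$, and let $z=\eta+i(J^2-\cosh^2\kappa)^{1/2}$. Direct substitution gives

$$z^2+J_1^2+J_3^2=2J_1J_3\cosh(\kappa+i\varphi),\tag{9}$$

with $\varphi=0$ in the first case and $\cos\varphi=J^{-1}\cosh\kappa$ in the second.

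By strict convexity, $\lambda(\kappa/2)<\eta/2$. We can therefore fix $\mu$ and $\lambda_*$ with

$$2\mu>\kappa,\qquad\lambda(\mu)<\lambda_*<\eta/2.\tag{10}$$

These inequalities express the mechanism of the proof. Moving both ends of a long operator costs more than moving a single Majorana operator.

Let $\mathsf F_b$ be the normalized partial trace over the rungs $>b$, and define

$$\|\Gamma\|_\mu=\|\Gamma\|+\sum_{b\ge2}e^{\mu b}\|(1-\mathsf F_b)\Gamma\|.$$

We use the same symbol for the induced norm of linear maps.

**Lemma 4.** *For large $g$ and all $t\ge0$, $\|\tau_t\|_\mu\le Ce^{\lambda_*t}$.*

*Proof.* The norm $\|\Gamma\|_\mu$ is equivalent to the infimum of $\sum_{x\ge2}e^{\mu x}\|\Gamma_x\|$ over decompositions $\Gamma=\sum_x\Gamma_x$ with $\Gamma_x$ supported on $[1,x]$. To see this, use the differences $(\mathsf F_x-\mathsf F_{x-1})\Gamma$.

Choose $\mu'>\mu$ with $\lambda(\mu')<\lambda_*$. Apply Lemma 3(ii) with exponent $\mu'$, and control large $d$ by Lemma 3(i) with $\alpha>\mu$. This gives $\|\tau_t\|_\mu\le C(1+t)^3e^{\lambda(\mu')t}+o(1)$, with $C$ independent of $t$. At some fixed large $t_0$, the right side is at most $e^{\lambda_*t_0}$. Now iterate, using Lemma 3(i) for the remaining time. ∎

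*b. The transfer operator.* Let $\Sigma_y$ exchange the legs on the rungs $[1,y]$, and let $\Theta$ be the automorphism that exchanges them everywhere. Define the twisted partial trace

$$\mathsf R_y(A)={\rm tr}_{[1,y]}(\Sigma_yA).$$

It is a contraction in operator norm and in trace norm. Let $\mathcal X$ be the Banach space of operators with $\|\Gamma\|_\mu<\infty$ and $\mathsf R_2\Gamma=0$. It contains $Z_1$.

For a block length $\ell\ge5$, put

$$\Phi_t\Gamma=\mathsf R_\ell[V_\ell,\tau_t\Gamma],\qquad\mathcal T\Gamma=i\int_0^\infty e^{-zt}\,\Phi_t\Gamma\,dt,$$

and relabel the remaining rungs so that they start at 1.

Since $V_\ell$ commutes with $\Sigma_{\ell+2}$, we have $\mathsf R_{\ell+2}[V_\ell,\cdot\,]=0$. Also $\|\Phi_t\Gamma\|_\mu\le C\|\tau_t\Gamma\|_\mu$. So $\mathcal T$ is bounded on $\mathcal X$, by Lemma 4. It is bounded in the plain operator norm as well.

Let $\mathcal T_k$ be this operator for the shifted fields $h_{(k-1)\ell+j}$. Then, for $y=k\ell$,

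$$\Gamma_k:=i\int_0^\infty e^{-zt}\,\mathsf R_y[V_y,Z_1(t)]\,dt=\mathcal T_k\cdots\mathcal T_1Z_1 .\tag{11}$$

To check this, put $f(t)=\mathsf R_yZ_1(t)$. The Hamiltonian on $[1,y]$ commutes with $\Sigma_y$, so it drops out of the equation of motion:

$$\dot f=i[H_{(y,\infty)},f]+i\,\mathsf R_y[V_y,Z_1(t)],\qquad f(0)=0 .$$

Therefore $\int e^{-zt}f\,dt=\int e^{-zt}\tau_t^{(y,\infty)}(\Gamma_k)\,dt$. Taking the commutator with $iV_{y+\ell}$ and the twisted trace over the next block gives $\Gamma_{k+1}=\mathcal T_{k+1}\Gamma_k$.

*c. Long operators are suppressed.* Put $\theta=\frac12(2e^\kappa)^{-\ell}$ and $\mathcal Q=1-\mathsf F_L$. Both $\mathsf F_L$ and $\mathcal Q$ preserve $\mathcal X$ for $L\ge2$.

**Lemma 5.** *For every sufficiently large $\ell$ there is an $L$ such that, for large $g$, $\|\mathcal T\mathcal Q\|_\mu\le\theta$ on $\mathcal X$.*

*Proof.* We first consider times $t\le S$, with $S$ to be fixed below.

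*The near end.* We claim that $\mathsf R_2\Gamma=0$ implies

$$\|\Phi_t\Gamma\|\le\beta(t)\|\Gamma\|,\qquad\beta(t)=C2^{-\ell}(1+t)^2e^{\lambda(\mu)t-\mu\ell}+o(1).\tag{12}$$

Integrate over unitaries $U$ on the first two rungs with Haar measure. The condition $\mathsf R_2\Gamma=0$ says that $\int\Theta(U)\Gamma U^*dU=0$. With $Y=\tau_t(\Gamma U^*)$, it follows that

$$\tau_t\Gamma=\int\big[Y\,\tau_t(U)-\Theta(\tau_t(U))\,Y\big]\,dU .$$

By Eq. (5) and Lemma 2, $\tau_t(U)=U'+D+o(1)$. Here $U'$ acts on $[1,\ell-2]$. The operator $D$ satisfies $D=PDP$, with $P=P_3\cdots P_{\ell-2}$, and $\|D\|\le C(1+t)^2e^{\lambda(\mu)t-\mu\ell}$.

The contribution of $U'$ to $\Phi_t\Gamma$ vanishes. Indeed, $U'$ and $\Theta(U')$ commute with $V_\ell$, and $\mathsf R_\ell(AU')=\mathsf R_\ell(\Theta(U')A)$ for every $A$.

In the contribution of $D$, the projector $P$ commutes with $V_\ell$ and $\Sigma_\ell$. For every $A$, both $\|\mathsf R_\ell(AP)\|$ and $\|\mathsf R_\ell(PA)\|$ are at most ${\rm tr}(P)\|A\|=2^{4-\ell}\|A\|$. This proves Eq. (12).

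*The far end.* Let $\Gamma\in\mathcal X$ and $b\ge2$. The map $\mathsf F_{\ell+b}$ commutes with $\mathsf R_\ell[V_\ell,\cdot\,]$, so

$$(1-\mathsf F_b)\Phi_t\Gamma=\Phi_t\Gamma',\qquad\Gamma'=\tau_{-t}(1-\mathsf F_{\ell+b})\tau_t\Gamma .$$

The map $\tau_{-t}\mathsf F_{\ell+b}\tau_t$ is a limit of averages of conjugations by $\tau_{-t}(U)$, with $U$ a unitary on the rungs $>\ell+b$. By Eq. (2), each $\tau_{-t}(U)$ is within $Ce^{vt-\alpha b}$ of a unitary on the rungs $>2$. Conjugation by the latter preserves the kernel of $\mathsf R_2$. Hence $\|\mathsf R_2\Gamma'\|\le Ce^{vt-\alpha b}\|\Gamma\|$.

The operator $\Gamma'-\Sigma_2\mathsf R_2\Gamma'$ lies in the kernel of $\mathsf R_2$ and has norm at most $2\|\Gamma'\|$. Applying Eq. (12) to it gives

$$\|(1-\mathsf F_b)\Phi_t\Gamma\|\le2\beta(t)\|(1-\mathsf F_{\ell+b})\tau_t\Gamma\|+Ce^{vt-\alpha b}\|\Gamma\| .$$

Take $\alpha>\mu$ and sum over $b$ with weight $e^{\mu b}$:

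$$\|\Phi_t\Gamma\|_\mu\le2\beta(t)e^{-\mu\ell}\|\tau_t\Gamma\|_\mu+C_S\|\Gamma\| .$$

*Integration over time.* For $t>S$ use $\|\Phi_t\Gamma\|_\mu\le Ce^{\lambda_*t}\|\Gamma\|_\mu$, and choose $S$ with $e^{-(\eta-\lambda_*)S}\le2^{-\ell}e^{-2\mu\ell}$. For $t\le S$ use Lemma 4 and the inequality $\lambda(\mu)+\lambda_*<\eta$. For large $g$ we obtain

$$\|\mathcal T\Gamma\|_\mu\le C_12^{-\ell}e^{-2\mu\ell}\|\Gamma\|_\mu+C_2\|\Gamma\|,$$

where $C_1$ is independent of $\ell$, while $C_2$ may depend on it.

Finally, $\|\mathcal Q\Gamma\|\le e^{-\mu L}\|\Gamma\|_\mu$ and $\|\mathcal Q\Gamma\|_\mu\le C\|\Gamma\|_\mu$, uniformly in $L$. Since $2\mu>\kappa$, the lemma follows by choosing $\ell$ large and then $L$ large. ∎

From now on $\ell$ and $L$ are fixed.

*d. The strong-disorder limit.* Let $\mathcal N$ project onto the operators that commute with every $m_j$, by averaging over the rotations that the $m_j$ generate. Let $V^0_y=\frac{J_1}2(Z_yZ_{y+1}+m_ym_{y+1})$, and define

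$$\mathcal T_0\Gamma=i\int_0^\infty e^{-zt}\,\mathsf R_\ell[V^0_\ell,\tau^0_t\mathcal N\Gamma]\,dt .$$

**Lemma 6.** *The operator $\mathcal T_0$ is bounded on $\mathcal X$, and $\|\mathcal T_0\mathcal Q\|_\mu\le\theta$. Moreover:*

*(i) $\|(\mathcal T-\mathcal T_0)\Gamma\|\le o(1)\|\Gamma\|_\mu$, uniformly in $\Gamma\in\mathcal X$.*

*(ii) $\|(\mathcal T-\mathcal T_0)\Gamma\|_\mu=o(1)$ for each fixed $\Gamma\in\mathcal X$.*

*(iii) $\|\mathcal T_0^kZ_1\|\ge c\,(2\theta)^k$ for all $k\ge1$.*

*Proof.* (i) Replacing $\Gamma$ by $\mathsf F_n\Gamma$ and cutting the time integral at $S$ costs at most $C(e^{-\mu n}+e^{-\eta S})\|\Gamma\|_\mu$. For fixed $n$ and $S$, Eq. (5) lets us replace $\tau$ by $\bar\tau$.

Decompose $\mathsf F_n\Gamma=\sum_q\Gamma^{(q)}$, where $[m_j,\Gamma^{(q)}]=q_j\Gamma^{(q)}$, $|q_j|\le2$ and $\|\Gamma^{(q)}\|\le\|\Gamma\|$. Then

$$\bar\tau_t\Gamma^{(q)}=e^{itW\sum_jq_jh_j}\,\tau_t^0\Gamma^{(q)} .$$

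For $q\ne0$ and $g\ge n$, the frequency has modulus at least $g$. Integration by parts shows that these terms contribute $o(1)\|\Gamma\|$.

In the term $q=0$, the hopping part of $V_\ell$ changes the magnetization of a traced rung, so $\mathsf R_\ell$ annihilates it. Letting $g$ and then $n,S$ tend to infinity proves (i).

By (i) and Fatou's lemma, $\mathcal T_0$ inherits the bounds on $\|\mathcal T\|_\mu$ and $\|\mathcal T\mathcal Q\|_\mu$.

(ii) For strictly local $\Gamma$, Lemma 4 with a slightly larger exponent $\mu'$ bounds $\|\mathcal T\Gamma\|_{\mu'}$ uniformly. Together with (i), this gives convergence in $\|\cdot\|_\mu$. Strictly local operators are dense in $\mathcal X$, and the operators $\mathcal T$ are uniformly bounded.

(iii) The derivation of Eq. (11) also applies to $H_0$. For $y=k\ell$ it gives

$$\mathcal T_0^kZ_1=i\,\mathsf R_y[V_y^0,\psi],\qquad\psi=\int_0^\infty e^{-zt}\tau_t^0(Z_1)\,dt .$$

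Restrict to $m_{y+1}=0$ and $m_{y+2}=1$. The commutator vanishes unless the rungs $1,\dots,y$ are all neutral. In that sector $\psi=\sum_{i=1}^{2y+2}\hat w_i\gamma_i$, where $\hat w$ is the Laplace transform of the solution of Eq. (6).

Only $\gamma_{2y}$ and $\gamma_{2y+1}$ fail to commute with $V_y^0$:

$$i[V_y^0,\gamma_{2y}]=J_1\gamma_{2y+1},\qquad i[V_y^0,\gamma_{2y+1}]=-J_1\gamma_{2y}.$$

On a neutral rung the leg exchange equals $X_j$. Thus $\mathsf R_y\gamma_{2y+1}=2^{-y}Z_{y+1}$ and $\mathsf R_y\gamma_{2y}=0$. It follows that $\|\mathcal T_0^kZ_1\|\ge J_12^{-y}|\hat w_{2y}|$.

Let $\Delta_n$ be the determinant of the Laplace-transformed system (6) for $n$ rungs. It is tridiagonal, and Cramer's rule gives

$$|\hat w_{2y}|=J_3^yJ_1^{y-1}\,|z^2+J_3^2|\,/\,|\Delta_{y+1}| .$$

The determinants satisfy

$$\Delta_{n+1}=(z^2+J_1^2+J_3^2)\Delta_n-J_1^2J_3^2\Delta_{n-1}.$$

By Eq. (9), the characteristic roots are $J_1J_3e^{\pm(\kappa+i\varphi)}$. Hence $|\Delta_n|\le C(J_1J_3e^\kappa)^n$. Since ${\rm Re}\,z>0$, we have $z^2+J_3^2\ne0$, and so $|\hat w_{2y}|\ge ce^{-\kappa y}$. ∎

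*e. Stability at all distances.*

**Proposition 2.** *There are an integer $n$ and $c>0$ such that, for large $g$, all nonresonant fields, and all positive multiples $y$ of $n\ell$,*

$$\int_0^\infty e^{-\eta t}\,{\rm tr}\big|[V_y,Z_1(t)]\big|\,dt\ge c\,\theta^{y/\ell}.\tag{13}$$

*Proof.* We first show that, for each fixed $n$,

$$\|\mathcal T_n\cdots\mathcal T_1-\mathcal T_0^n\|_\mu\le2\theta^n+o(1).\tag{14}$$

Put $\mathcal S_j=\mathcal T_j\mathcal Q$ and expand according to the first occurrence of $\mathsf F_L$:

$$\mathcal T_n\cdots\mathcal T_1=\mathcal S_n\cdots\mathcal S_1+\sum_{j=0}^{n-1}(\mathcal T_n\cdots\mathcal T_{j+1})\,\mathsf F_L\,\mathcal S_j\cdots\mathcal S_1 .$$

Expand $\mathcal T_0^n$ in the same way. In each expansion, the first term has norm at most $\theta^n$.

The range of $\mathsf F_L$ is finite dimensional. By Lemma 6(i) and telescoping, $\mathsf F_L\mathcal S_j\cdots\mathcal S_1$ converges in norm to $\mathsf F_L(\mathcal T_0\mathcal Q)^j$. By Lemma 6(ii), $\mathcal T_n\cdots\mathcal T_{j+1}$ converges to $\mathcal T_0^{n-j}$ uniformly on bounded subsets of that range. This proves Eq. (14). The same estimate holds for any $n$ consecutive factors.

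Next, $\mathcal T_0=\mathcal T_0\mathsf F_L+\mathcal T_0\mathcal Q$ is a finite-rank operator plus an operator of norm at most $\theta$. Its spectrum outside the closed disk of radius $\theta$ therefore consists of isolated eigenvalues of finite multiplicity.

Choose $\rho\in(\theta,2\theta)$ so that the circle of radius $\rho$ contains no spectrum. Let $\Pi$ be the finite-rank spectral projection for the exterior of this circle. There are $\theta<\rho_-<\rho<\rho_+$ such that

$$\|\mathcal T_0^n(1-\Pi)\|_\mu\le C\rho_-^n,\qquad\|\mathcal T_0^n\Pi\Gamma\|_\mu\ge c\,\rho_+^n\|\Pi\Gamma\|_\mu .$$

Lemma 6(iii) then forces $\Pi Z_1\ne0$.

All norms on the range of $\Pi$ are equivalent, so ${\rm tr}|\Pi\Gamma|\ge2a\|\Pi\Gamma\|_\mu$ for some $a>0$. Consider the cone

$$\mathcal K=\{\Gamma\in\mathcal X:\ \|(1-\Pi)\Gamma\|_\mu\le a\|\Pi\Gamma\|_\mu\}.$$

For $\Gamma\in\mathcal K$ we have ${\rm tr}|\Gamma|\ge a\|\Pi\Gamma\|_\mu$. For $\Gamma\in\mathcal K\cup\{Z_1\}$ we have $\|\Gamma\|_\mu\le C\|\Pi\Gamma\|_\mu$.

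Let $\mathcal M$ be a product of $n$ consecutive $\mathcal T_k$, with $g$ so large that the right side of Eq. (14) is at most $3\theta^n$. For $\Gamma\in\mathcal K\cup\{Z_1\}$,

$$\|\Pi\mathcal M\Gamma\|_\mu\ge(c\rho_+^n-C\theta^n)\|\Pi\Gamma\|_\mu,\qquad\|(1-\Pi)\mathcal M\Gamma\|_\mu\le C\rho_-^n\|\Pi\Gamma\|_\mu .$$

These constants are independent of $n$. Fix $n$ so large that the first coefficient is at least $\rho^n$ and the second is at most $a\rho^n$. Then $\mathcal M\Gamma\in\mathcal K$.

By induction, ${\rm tr}|\Gamma_k|\ge a\rho^k\|\Pi Z_1\|_\mu$ whenever $n$ divides $k$. By Eq. (11), the left side of Eq. (13) is at least ${\rm tr}|\Gamma_k|$. ∎

*f. Proof of the lower bounds in the theorem.* Choose $\kappa\le\epsilon/12$, small enough for paragraph *a*, and put $\delta=\kappa/10$. Take $\ell$ large enough that also $2^{1/\ell}\le e^\delta$. Let $y$ be the least multiple of $n\ell$ with $y\ge r+2$.

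The operator $V_y$ is a sum of boundedly many products of two spin components. Let $B$ run over the spin components on the rungs $y-1,\dots,y+2$, and write $O=[Z_1(t),B]$. For nonresonant fields, Propositions 2 and 1 give

$$\sum_B\int_0^\infty e^{-\eta t}\,{\rm tr}|O|\,dt\ge c\,2^{-y}e^{-1.1\kappa y},\qquad\nu(O)\le C2^{-y}e^{\delta(t+y)} .$$

Now ${\rm tr}|O|\le\sqrt2\,\nu(O)$ and $\eta\ge\kappa$. The times $t>3y/2$ therefore contribute at most $C2^{-y}e^{-1.25\kappa y}$ to the integral. For large $y$ this is negligible, and

$$\sum_B\int_0^{3y/2}{\rm tr}|O|\,dt\ge c\,2^{-y}e^{-2\kappa y},\qquad\nu(O)\le C2^{-y}e^{\kappa y}\quad(t\le3y/2).\tag{15}$$

Let $\mathcal G$ be the event that $[1,Ry]$ contains no resonant rung. On $\mathcal G$, compare the actual fields with a nonresonant continuation of the first $Ry$ of them. By Eq. (2), a fixed integer $R$ ensures that this changes $Z_1(t)$ by at most $Ce^{-10y}$ for $t\le3y/2$. Thus Eq. (15) holds throughout $\mathcal G$, with adjusted constants.

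By Eq. (3), $\Pr(\mathcal G)\ge(1-p)^{Ry}\ge e^{-\kappa y}$ once $W$ is large. Averaging Eq. (15), we find a deterministic $t\le3y/2$ and a deterministic $B$ with

$$\mathbb E\big[1_{\mathcal G}\,{\rm tr}|O|\big]\ge c\,y^{-1}2^{-y}e^{-3\kappa y}.$$

Hölder's inequality gives

$${\rm tr}|O|\le\|O\|^{1/2}\,\nu(O),\qquad{\rm tr}|O|\le({\rm tr}|O|^2)^{1/3}\,\nu(O)^{2/3}.$$

Insert the bound on $\nu(O)$ from Eq. (15) and use Jensen's inequality:

$$\mathbb E\|O\|\ge c\,y^{-2}e^{-8\kappa y},\qquad\mathbb E\,{\rm tr}|O|^2\ge c\,y^{-3}\,2^{-y}e^{-11\kappa y}.$$

Since $y-r$ is bounded and $11\kappa<\epsilon$, Eq. (4) follows for large $r$. ∎

## VI. CONCLUSION

The frustrated ladder and the single chain have opposite strong-disorder limits. On times proportional to the distance, the decay length of the averaged commutator tends to zero in the chain and diverges in the ladder. In the ladder, the decay rate of the out-of-time-ordered correlator tends to exactly $\ln2$ per rung, the entropy cost of finding a neutral rung.

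The regime above the crossing $w_2\approx10.5$ of Ref. [9] therefore cannot be a phase whose averaged light cone has a localization length that stays bounded as $W$ grows. This conclusion holds for any $J_1,J_3>0$ and does not depend on the frustrating couplings.

The result has three limitations.

- The threshold $W_0$ is not explicit, so we make no quantitative claim at $W\approx10$.
- The lower bounds concern disorder averages. The event $\mathcal G$ that carries them contains most realizations when $r\ll W$, but beyond that scale its probability is only known to be at least $e^{-O(r/W)}$. An almost-sure bound remains open, and we do not exclude the weaker forms of MBL in Refs. [7,8], which tolerate rare realizations.
- The avalanche argument is heuristic. We have shown that the averaged decay violates its stability condition, but we have not proved thermalization.
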